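\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cV{{\mathcal V}}
\newcommand\fb{\mathfrak{b}}
\newcommand\Aff{{\rm Aff}}
\newcommand\GL{{\rm GL}}
\newcommand\ev{{\rm ev}}
\newcommand\id{{\rm id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{The affineness problem for homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

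\begin{document}

\maketitle

\begin{abstract}
It is an old problem to extend Matsushima's criterion for the affineness of
$G/H$ to non-reductive groups $G$. We show that this problem is universal. In any
characteristic, we attach to every smooth quasi-projective variety $Z$ a
homogeneous space which is affine if and only if $Z$ is affine, and we do so
uniformly in families. In every positive characteristic, we deduce that
the affineness of $G/H$ is not a constructible condition, so that no
first-order criterion for it exists.
\end{abstract}

\section{Introduction and statement of the results}
\label{sec:intr}

Let $G$ be a linear algebraic group over an algebraically closed field $k$,
and $H$ a closed subgroup. The homogeneous space $G/H$ is smooth and
quasi-projective. Whether it is projective, or quasi-affine, can be read off
from the pair $(G,H)$; see \cite[\S 3]{Timashev}. We are concerned with the
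remaining case: \emph{for which pairs is $G/H$ affine?} By a theorem of Cline,
Parshall and Scott \cite[Thm.~4.3]{CPS}, this amounts to asking when induction from
$H$ to $G$ is an exact functor.

For reductive $G$, the answer is \emph{Matsushima's criterion}: $G/H$ is affine
if and only if $H$ is reductive (see \cite{Matsushima}, and \cite{Richardson} for
arbitrary characteristic). The problem of finding a group-theoretic criterion
for general $G$ is recorded in \cite{Koitabashi}, \cite{AT} and \cite[\S 3]{Timashev}.
In characteristic $0$, one may assume that $H$ is unipotent. It is then necessary that
$H$ meet every reductive subgroup of $G$ trivially. Petukhov \cite{Petukhov} proved that this
condition suffices when $\dim H = 1$. It does not suffice in general, as
Winkelmann \cite{Winkelmann} found a free action of $\bG_a^2$ on $\bA^6$, by
affine transformations, with a non-affine quotient.

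We show that the problem contains the affineness problem for all smooth
quasi-projective varieties. Denote by $\Aff_\nu = \bG_a^\nu \rtimes \GL_\nu$ the
group of affine transformations of $\bA^\nu$.

\begin{theorem}\label{thm:main}
Let $R$ be a noetherian ring, and $Z$ a smooth quasi-projective $R$-scheme with
geometrically irreducible fibers. There exist an integer $\nu$, a semi-direct
product $H = K \rtimes N$ of two vector groups over $R$, and a closed immersion of
$R$-group schemes $H \to G := \Aff_{\nu,R}$, such that for every
geometric point $s$ of $\Spec R$:
\begin{enumerate}
\item[{\rm (i)}] $H_s$ acts freely on $\bA^\nu$.
\item[{\rm (ii)}] $G_s/H_s$ is affine if and only if $Z_s$ is affine.
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{sec:main}. Taking $R = k$, we see that any
affineness criterion for homogeneous spaces is one for all smooth quasi-projective
varieties. This holds even if the criterion only covers metabelian unipotent subgroups of
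$\Aff_\nu$ which meet all conjugates of $\GL_\nu$ trivially. The subgroup $H$ is
written down from equations of $Z$, without knowing whether $Z$ is affine.

The criteria of Matsushima and Petukhov define constructible conditions in
families. In positive characteristic, we can exclude every criterion with this
property:

\begin{theorem}\label{thm:family}
Let $k$ be uncountable of characteristic $p > 0$. There exist an integer $\nu$ and
a smooth closed subgroup scheme $H \subset \Aff_\nu \times \bA^1$ over $\bA^1$, with
connected unipotent fibers, such that the set of $t \in k$ for which
$\Aff_\nu/H_t$ is affine is countably infinite.
\end{theorem}

This is shown in Section \ref{sec:family}. By elimination of quantifiers, a subset of $k$
defined by a first-order formula is finite or cofinite. Hence:

\begin{corollary}\label{cor:no}
For $k$, $G = \Aff_\nu$ and $H$ as in Theorem \ref{thm:family}, no first-order
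condition on the pair $(G,H_t)$, in the language of fields with parameters in $k$,
is equivalent to the affineness of $G/H_t$, or to the exactness of induction from $H_t$ to $G$.
\end{corollary}

For instance, this excludes any finite combination of conditions on dimensions,
inclusions and conjugacy of subgroups obtained from $G$, $H_t$ and the Levi subgroup $\GL_\nu$ by
taking intersections, normalizers and centralizers. We do not prove the analog
of Theorem \ref{thm:family} in characteristic $0$. By Theorem \ref{thm:main}, it
would follow from any family of smooth quasi-projective varieties with the same behavior.

To obtain Theorem \ref{thm:family}, we construct such a family of varieties
in characteristic $p$. For $p = 2$, non-constructibility of affineness for varieties is
due to Brenner and Monsky \cite{BM}; see \cite{Brenner} for the translation from
tight closure to affineness. We follow their idea of using torsors under
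vector bundles on a curve which are strongly semistable only for transcendental values
of a parameter. Our bundles exist for all $p$. They come from four points on the projective line,
a configuration which also underlies examples of Monsky and Teixeira \cite{MT}.

The main step towards Theorem \ref{thm:main} is the fact that affineness only
depends on the equations up to a bounded order at infinity. Let
$P = k[x_1,\ldots,x_n]$ and $I = (x_1,\ldots,x_r)$, where $r \leq n$. Let
$f = (f_1,\ldots,f_m)$ be a column of polynomials, $Df$ its Jacobian matrix, and
$J = (f_1,\ldots,f_m) \subset P$. We say that an integer $h \geq 1$ is an
\emph{exponent} of $f$ if there are $n \times m$ matrices $M_1,\ldots,M_r$ over $P$ such that
\begin{equation}\label{eqn:exp}
x_i^h f \equiv Df \cdot M_i \cdot f \pmod{J^2} \qquad (i = 1,\ldots,r).
\end{equation}
An exponent exists when the scheme $V(J) \setminus V(I)$ is smooth
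(Lemma \ref{lem:exp}).

\begin{theorem}\label{thm:approx}
Assume that $Z = V(J) \setminus V(I)$ is an affine variety and that $h$ is an exponent of $f$.
Let $S$ be a finitely generated $P$-algebra which is a domain, such that
$JS \subset I^{3h+1}S$. Then $\Spec S \setminus V(IS)$ is affine.
\end{theorem}

The point is that the order $3h+1$ does not depend on the pole orders of
generators of $\cO(Z)$, which need not be bounded in a family. The proof, given
in Section \ref{sec:approx}, uses Newton's method as in Elkik's approximation
theorem \cite{Elkik}. This only yields local maps to $Z$, which do not glue, but we
show that the polar parts they define do glue. We apply the theorem to a
forcing algebra in the sense of Hochster \cite{Hochster}.

\medskip

\noindent
{\bf Notation and conventions.}
The field $k$ is algebraically closed, of any characteristic unless otherwise stated.
A \emph{variety} is an integral separated scheme of finite type over $k$.

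We use two standard facts. First, if $Y' \to Y$ is a finite surjective morphism
of noetherian schemes and $Y'$ is affine, then so is $Y$ (Chevalley's theorem,
\cite[II.6.7.1]{EGA}). Second, if $Y' \to Y$ is a $\GL_d$-torsor of varieties,
then $Y'$ is affine if and only if $Y$ is. Indeed, if $Y'$ is affine, then $Y$ and
$\Spec \cO(Y')^{\GL_d}$ are both categorical quotients; see
\cite[Thm.~1.1, Thm.~A.1.1]{GIT}.

\section{Some auxiliary results}
\label{sec:aux}

We keep the notation $I$, $f$, $J$. The definition of an exponent makes sense
over any ring, and (\ref{eqn:exp}) is preserved by base change.

\begin{lemma}\label{lem:exp}
If $f$ has coefficients in a ring $R$ and $V(J) \setminus V(I)$ is smooth over $R$,
then $f$ has an exponent.
\end{lemma}

\begin{proof}
Let $i \leq r$ and $P' = R[x_1,\ldots,x_n][1/x_i]$. By smoothness,
$P'/J^2P' \to P'/JP'$ has a section as a map of $R$-algebras. It is of the form
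$x \mapsto x - Mf$ for a matrix $M$ over $P'$. Thus
$0 \equiv f(x - Mf) \equiv f - Df \cdot M \cdot f$ modulo $J^2P'$.
It remains to clear denominators.
\end{proof}

\begin{lemma}\label{lem:newton}
Assume that {\rm (\ref{eqn:exp})} holds, and fix $i \leq r$. Let $B$ be a $k$-algebra,
separated and complete for the topology defined by an ideal $\fb$. Let $a \in B^n$
be such that $t := a_i$ is a non-zero-divisor and $f(a) \equiv 0$ modulo $t^{2h}\fb$.
Then the iterates of $a$ under
\[ y \longmapsto y - y_i^{-h} M_i(y) f(y) \]
are defined, and converge to a point $\rho_i(a) \in B^n$. We have $f(\rho_i(a)) = 0$
and $\rho_i(a) \equiv a$ modulo $t^h \fb$.
\end{lemma}

\begin{proof}
Suppose that $y_i \in tB^\times$ and $f(y) \equiv 0$ modulo $t^{2h}\fb^s$, where $s \geq 1$.
Then $\xi := y_i^{-h}M_i(y)f(y)$ has entries in $t^h\fb^s$. Since $\fb$ lies
in the Jacobson radical, $y_i - \xi_i \in tB^\times$. By (\ref{eqn:exp}),
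the entries of $f(y) - Df(y)\xi$ lie in $t^{3h}\fb^{2s}$. So Taylor's formula gives
$f(y - \xi) \equiv 0$ modulo $t^{2h}\fb^{2s}$. The assertions follow by induction.
\end{proof}

The next lemma produces an ample divisor supported at infinity after blowing up,
in the spirit of Goodman \cite{Goodman}.

\begin{lemma}\label{lem:crit}
Let $Y$ be an affine variety, $\tilde{Y} \to Y$ the blow-up of a non-zero ideal
$\mathfrak{a}$, and $E$ the exceptional divisor. Assume that there is a coherent sheaf
$\cM$ on $\tilde{Y}$ such that $\cO(E) \subset \cM \subset \cO(dE)$ for some $d$,
and $\cM/\cM(-E)$ is globally generated. Then $Y \setminus V(\mathfrak{a})$ is affine.
\end{lemma}

\begin{proof}
Let $\pi : Y' \to \tilde{Y}$ be the blow-up of the ideal $\cM(-dE)$, and $E' = \pi^*E$.
Then $Y' \setminus E' \cong Y \setminus V(\mathfrak{a})$, and $\cM \cdot \cO_{Y'} = \cO(D)$
for a $\pi$-ample Cartier divisor $D$ with $E' \leq D \leq dE'$. As $-E$ is ample,
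$D - eE'$ is ample for some $e > 0$.

The sheaf $\cO(D)\vert_{E'}$ is a quotient of
$\pi^*(\cM/\cM(-E))$, hence is globally generated. Every fiber of $Y' \to Y$ is
a point or is contained in $E'$. Therefore
\[ D' := (D - eE') + eD \]
is ample on all fibers, and so is ample by \cite[III.4.7.1]{EGA}. Moreover,
$D' = D + e(D - E')$ is effective and has the same support as $E'$.
Since $Y'$ is projective over the affine variety $Y$, the complement of $D'$ is affine.
\end{proof}

The last lemma goes back to Gieseker \cite{Gieseker}; we recall its short proof.

\begin{lemma}\label{lem:curve}
Let $C$ be a smooth projective curve in characteristic $p>0$, and $\cQ$ an invertible sheaf
of negative degree. Let $T \to C$ be a $\cQ$-torsor whose class in $H^1(C,\cQ)$
remains non-zero under all iterated Frobenius pull-backs. Then $T$ is affine.
\end{lemma}

\begin{proof}
The surface $T$ is the complement, in a ruled surface, of a section of
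self-intersection $-\deg \cQ > 0$. By Nakai's criterion, this section is ample
unless $T$ contains a complete irreducible curve $\Gamma$. The pull-back of $T$
to any smooth connected curve finite over $C$ has at most one section, since the
pull-back of $\cQ$ has negative degree. So $\Gamma \to C$ would be purely inseparable,
and an iterated Frobenius pull-back of $T$ would have a section. This contradicts the assumption.
\end{proof}

\section{Proof of Theorem \ref{thm:approx}}
\label{sec:approx}

Denote by $A$ the image of $P$ in $\cO(Z)$. The kernel of $P/J \to A$ is killed by
a power of $I$. Let $\Lambda$ be the set of $i \leq r$ such that $x_i \neq 0$ in $A$,
and put $A_i = A[I/x_i] \subset k(Z)$ for $i \in \Lambda$.
Since $Z$ is affine, there is a relation
\begin{equation}\label{eqn:one}
x_1 g_1 + \cdots + x_r g_r = 1, \qquad g_1,\ldots,g_r \in \cO(Z).
\end{equation}
Choose $d \geq 1$ such that $g_1,\ldots,g_r$ belong to
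\[ \Omega := \bigcap_{j \in \Lambda} x_j^{-d} A_j . \]

We first show that \emph{$\Omega$ is stable under small motions of $Z$}.
Let $i \in \Lambda$, and let $u = (u_1,\ldots,u_n)$ be indeterminates. Apply
Lemma \ref{lem:newton} to the ring $A[[u]]$, the ideal $\fb = (u)$ and the point
$x + x_i^{2h}u$. The $i$th coordinate of the limit is a non-zero-divisor, so the limit
defines a homomorphism
\[ \sigma_i : A \longrightarrow A[[u]], \qquad
\sigma_i(x_l) \in x_l + x_i \fb \quad (l = 1,\ldots,n). \]
It is the identity modulo $\fb$, hence extends to $k(Z) \to k(Z)[[u]]$.
For $j \in \Lambda$, we have $x_i \in x_jA_j$. Thus $\sigma_i(x_l) \in x_jA_j[[u]]$ for
$l \leq r$, and $\sigma_i(x_j)/x_j$ is a unit of $A_j[[u]]$. It follows that
$\sigma_i(x_j^{-d}A_j) \subset x_j^{-d}A_j[[u]]$. So for any $g \in \Omega$,
\begin{equation}\label{eqn:taylor}
\sigma_i(g) = \sum_\alpha g_\alpha u^\alpha, \qquad \text{where } g_0 = g
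\text{ and all } g_\alpha \in \Omega.
\end{equation}

Next, we \emph{compare nearby points}. Let $B \neq 0$ be a $k$-algebra, separated and
complete for the $t$-adic topology, where $t$ is a non-zero-divisor.
Consider $a \in B^n$ such that $f(a) = 0$, $a_1,\ldots,a_r \in tB$, and
$a_i \in tB^\times$ for some $i \leq r$. Then $i \in \Lambda$, and $a$ defines a
homomorphism $A_i \to B$. So each $g \in \Omega$ has a value $g(a) \in t^{-d}B$,
which does not depend on the choice of $i$. Let $M(a)$ be the $B$-module generated
by these values. By (\ref{eqn:one}), we have
\begin{equation}\label{eqn:bounds}
t^{-1}B \subset M(a) \subset t^{-d}B.
\end{equation}
We claim that if $b \in B^n$ satisfies $f(b) = 0$ and $b \equiv a$ modulo $t^{2h+1}$, then
\begin{equation}\label{eqn:near}
M(b) = M(a) \quad \text{and} \quad g(b) \equiv g(a) \pmod{tM(a)}
\quad \text{for all } g \in \Omega.
\end{equation}

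Indeed, $v := a_i^{-2h}(b - a)$ has entries in $tB$. So $a$ extends to a continuous
homomorphism $\varepsilon : A_i[[u]] \to B$ sending $u$ to $v$. This maps
$x + x_i^{2h}u$ to $b$. As $b$ is fixed by the iteration of Lemma \ref{lem:newton},
all the iterates of $x + x_i^{2h}u$ are mapped to $b$ as well. Thus $\varepsilon \circ \sigma_i$
is the evaluation at $b$, and (\ref{eqn:taylor}) yields
$g(b) = \sum_\alpha g_\alpha(a) v^\alpha$. The terms with $0 < |\alpha| \leq d$ lie in
$tM(a)$, and the sum of those with $|\alpha| > d$ lies in $tB \subset tM(a)$.
This proves the congruence, and the inclusion $M(b) \subset M(a)$. The opposite
inclusion follows by exchanging $a$ and $b$.

Finally, we \emph{glue}. We may assume that $IS \neq 0$. Let $\tilde{Y}$ be the blow-up of
$IS$ in $Y = \Spec S$, with exceptional divisor $E$. Consider a chart
$\Spec S_i$ which meets $E$, where $S_i = S[I/x_i]$, and let $B_i$ be the $x_i$-adic
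completion of $S_i$. The tautological point $x \in B_i^n$ satisfies
$f(x) \equiv 0$ modulo $x_i^{3h+1}$. By Lemma \ref{lem:newton} with
$\fb = x_i^{h+1}B_i$, there is $a^{(i)} \in B_i^n$ such that
\[ f(a^{(i)}) = 0, \qquad a^{(i)} \equiv x \pmod{x_i^{2h+1}}. \]
In particular, $M(a^{(i)})$ is defined, with $t = x_i$. Since
$x_i^{-d}B_i/B_i = x_i^{-d}S_i/S_i$, the submodule $M(a^{(i)})/B_i$ determines a
coherent sheaf $\cM_i$ on the chart. It lies between $\cO(E)$ and $\cO(dE)$ by (\ref{eqn:bounds}).

On the completion along $E$ of the intersection of two charts, $a^{(i)}$ and $a^{(j)}$
are congruent modulo $x_i^{2h+1}$. By (\ref{eqn:near}), the $\cM_i$ glue to a sheaf
$\cM$ on $\tilde{Y}$, equal to $\cO$ outside $E$. By (\ref{eqn:near}) again, for each $g \in \Omega$ the
classes of the $g(a^{(i)})$ glue to a global section of $\cM/\cM(-E)$.
These sections generate that sheaf by construction. So Lemma \ref{lem:crit} applies,
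and $Y \setminus V(IS)$ is affine.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Replacing $Z$ with its punctured cone in a projective embedding, which is a
$\bG_m$-torsor over $Z$, we may assume that $Z$ is locally closed in an affine
space over $R$. We add generators of the ideal of its boundary as new
coordinates. Then $Z = V(J) \setminus V(I) \subset \bA^n_R$, with $I$, $f$, $J$ as in
Section \ref{sec:intr}. By Lemma \ref{lem:exp}, $f$ has an exponent $h$ over $R$;
this is also an exponent in each fiber. Put $c = 3h+1$.

\medskip

\noindent
\emph{A polynomial action.} We work over $R$, and identify free modules of finite rank
with the associated affine spaces. Let $V$ be free with basis $v_1,\ldots,v_r$.
Let $N \cong \bG_a^{r-1}$ be the group of those $\theta \in \GL(V)$ such that
\[ \theta v_1 = v_1, \qquad \theta v_j = v_j + \theta_j v_1 \quad (j = 2,\ldots,r). \]
It acts linearly on $E_0 := {\rm End}(V) \times {\rm End}(V) \times \bA^{n-r}$ via
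\[ \theta \cdot (\gamma,\gamma',y) = (\gamma\theta^{-1},\theta\gamma',y). \]
For $e = (\gamma,\gamma',y)$, put $x(e) = (\gamma v_1,y) \in \bA^n$. Let
$F_1,\ldots,F_{m'}$ be the following functions on $E_0$, where $m' = m + r^2$: first the
$f_a(x(e))$ for $a \leq m$, then the entries of $\gamma\gamma' - 1$.
Both $x(e)$ and $\gamma\gamma'$ are $N$-invariant.

Let $U$ be the $\GL(V)$-module of $c$-linear forms on $V$. The linear form
$\ell(u) = u(v_1,\ldots,v_1)$ is $N$-invariant; denote by $U_0$ its kernel. Then $N$ acts on
\[ X := \{ (e,u_1,\ldots,u_{m'}) \in E_0 \times U^{m'} \mid
\ell(u_a) = F_a(e) \text{ for all } a \}, \]
which is isomorphic to the affine space $E_0 \times U_0^{m'}$.

\medskip

\noindent
\emph{Linearization.} We now enlarge $N$ and $X$ so as to obtain an action by affine
transformations. The device is an equivariant form of Higman's linearization trick;
Winkelmann \cite{Winkelmann} also passes from a quadratic action to an affine one
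in his example.

Choose $d \geq 2$ bounding the degrees of the $f_a$. Let
\[ T = \bigoplus_{j=0}^d (E_0^*)^{\otimes j}, \qquad
T^+ = \bigoplus_{j=1}^d (E_0^*)^{\otimes j}, \]
viewed as $N$-modules of multilinear forms. For $e \in E_0$, let $\ev_e : T \to \bA^1$
be the evaluation of all arguments at $e$. Let $\iota_e : T \to T$ be the insertion of $e$
as first argument, which is zero in degree $0$. Then $1 - \iota_e$ is invertible,
with inverse polynomial in $e$, and it fixes the constants. Moreover,
$\ev_e \circ (1 - \iota_e)$ vanishes on $T^+$. Hence
\begin{equation}\label{eqn:exact}
0 \longrightarrow T^+ \xrightarrow{\,1 - \iota_e\,} T
\xrightarrow{\,\ev_e\,} \bA^1 \longrightarrow 0
\end{equation}
is a split exact sequence of trivial vector bundles on $E_0$.

For each $a$, there is an $N$-invariant $\varphi_a \in T$ such that $\ev_e(\varphi_a) = F_a(e)$.
Indeed, for $a \leq m$ we replace each monomial of $f_a$ with a tensor product of
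coordinates of $x(e)$, which are invariant linear forms. For $a > m$, we use
the invariant bilinear map $(e_1,e_2) \mapsto \gamma_1\gamma'_2$. Now put
\[ E := \{ (e,q_1,\ldots,q_{m'}) \in E_0 \times (T \otimes U)^{m'} \mid
(\id \otimes \ell)(q_a) = \varphi_a \text{ for all } a \}. \]
This is an $N$-stable affine subspace of an $N$-module; we identify it with $\bA^\nu$
by affine coordinates. The vector group $K := (T^+ \otimes U_0)^{m'}$ acts on $E$ by
\[ \kappa \cdot (e,q) = (e, \, q + (1 - \iota_e)\kappa). \]
For fixed $\kappa$ this is an affine transformation, since $\iota_e$ is linear in $e$.
As $\theta \iota_e \theta^{-1} = \iota_{\theta \cdot e}$, the two actions define a homomorphism
\[ H := K \rtimes N \longrightarrow G := \Aff_{\nu,R}. \]
One recovers $\theta$ from the action on $E_0$, and then $\kappa$ from the action on
a point with $e = 0$. So this homomorphism has a left inverse as a map of schemes,
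and is a closed immersion. By (\ref{eqn:exact}), the $N$-equivariant map
\[ E \longrightarrow X, \qquad (e,q) \longmapsto (e, (\ev_e \otimes \id)(q)) \]
is a trivial $K$-torsor.

All these constructions commute with base change. So we may assume from now on
that $R = k$.

\medskip

\noindent
\emph{Proof of} (i). By a \emph{slice} on an $N$-stable open subset of $X$, we mean
regular functions $s_2,\ldots,s_r$ such that $s_j(\theta \cdot \xi) = s_j(\xi) - \theta_j$.
For $a > m$, the functions
\[ u_a(v_j,v_1,\ldots,v_1)/F_a(e) \qquad (j = 2,\ldots,r) \]
form a slice on the open subset $X_{F_a}$, because $\ell(u_a) = F_a(e)$.
Let $\delta = \det(\gamma\gamma')$. Then $X$ is covered by $X_\delta$ and the $X_{F_a}$
with $a > m$. On $X_\delta$ the action of $N$ is free, as $\gamma$ is invertible.
So $N$ acts freely on $X$, and hence $H$ acts freely on $E$.

\medskip

\noindent
\emph{Proof of} (ii). Assume that $Z$ is affine. Write $x' = (x_1,\ldots,x_r) \in V$, and let
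\[ W := \{ (x,w_1,\ldots,w_m) \in (\bA^n \setminus V(I)) \times U^m \mid
f_a(x) = w_a(x',\ldots,x') \text{ for all } a \}. \]
This is a bundle of affine spaces over $\bA^n \setminus V(I)$, hence a variety. The
coordinate ring $S$ of its closure in $\bA^n \times U^m$ satisfies $JS \subset I^cS$,
and $W = \Spec S \setminus V(IS)$. So $W$ is affine by Theorem \ref{thm:approx}. As $x'$ does not
vanish on $W$, there is a morphism $\omega : W \to V^*$ with $\langle \omega, x' \rangle = 1$.
Pull it back under the $N$-invariant morphism
\[ X_\delta \longrightarrow W, \qquad
(e,u) \longmapsto (x(e), \gamma \cdot u_1,\ldots,\gamma \cdot u_m). \]
Since $\langle \omega,\gamma v_1 \rangle = 1$, the functions $\langle \omega,\gamma v_j \rangle$
form a slice on $X_\delta$.

We thus have a slice $s^{(b)}$ on $X_b$ for each $b$ in the list
$\delta,F_{m+1},\ldots,F_{m'}$. Choose $l$ such that all $b^ls^{(b)}$ are regular on $X$.
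The $b^l$ generate the unit ideal of the polynomial ring in the entries of $\gamma\gamma'$.
So $\sum_b c_bb^l = 1$ for some $N$-invariant functions $c_b$, and
$s := \sum_b c_bb^ls^{(b)}$ is a slice on $X$. Hence $X \cong N \times s^{-1}(0)$.
Let $\Sigma \subset E$ be the image of $s^{-1}(0)$ under a section of $E \to X$. Then $\Sigma$ is
closed, and the action map $H \times \Sigma \to E$ is an isomorphism. It follows that
$H \backslash G$ is isomorphic to the closed subvariety $\{ g \in G \mid g(0) \in \Sigma \}$
of $G$. So $G/H \cong H \backslash G$ is affine.

Conversely, assume that $H \backslash G$ is affine. Let $Z' \subset X$ be the closed
$N$-stable subscheme defined by $u_1 = \cdots = u_{m'} = 0$. On it all $F_a$ vanish, so that
\[ Z' \cong \{ (\gamma,y) \in \GL(V) \times \bA^{n-r} \mid (\gamma v_1,y) \in Z \}. \]
This is a torsor over $Z$ under the stabilizer $N \rtimes \GL_{r-1}$ of $v_1$. Thus
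$Z'/N \to Z$ is a $\GL_{r-1}$-torsor. Let $G' \subset G$ be the preimage of $Z'$ under
$G \to E \to X$, where the first map is the $\GL_\nu$-torsor $g \mapsto g(0)$.
Then $G'$ is an $H \times \GL_\nu$-torsor over $Z'/N$, and so $H \backslash G'$ is a
$\GL_\nu$-torsor over $Z'/N$. But $H \backslash G'$ is closed in $H \backslash G$,
hence affine. Therefore $Z'/N$ is affine, and so is $Z$.

\begin{example}
Over $R = \bZ[1/7]$, let $Z$ be the locus $(x,y,z) \neq 0$ in the scheme
\[ x^7 + y^7 = z^7, \qquad ux^4 + vy^4 + wz^4 + x^3y^3 = 0. \]
Brenner and Katzman \cite{BK} proved that its fiber in characteristic $p$ is affine
for infinitely many $p$, and non-affine for infinitely many $p$. Theorem
\ref{thm:main} yields a single pair $H \subset G$ over $\bZ[1/7]$ for which induction is exact
in infinitely many characteristics, and fails to be exact in infinitely many others.
\end{example}

\section{Proof of Theorem \ref{thm:family}}
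\label{sec:family}

By Theorem \ref{thm:main} with $R = k[t]$, it suffices to construct a smooth
quasi-projective family $Z \to \bA^1$ with geometrically irreducible fibers, such that $Z_t$ is
affine for a countably infinite set of $t \in k$.

Fix a power $q \geq 4$ of $p$, and put $n = q-1$ and $e_j = (q^j - 1)/n$.
Choose $\lambda \in k$ transcendental over $\bF_p$, and let $k_0 \subset k$ be the
algebraic closure of $\bF_p(\lambda)$; this is a countable field. Let $z = z_1/z_0$
be the coordinate on $\bP^1$. Choose a binary form $\psi$ of degree $N = 4n+2$
whose coefficients are algebraically independent over $k_0$. Choose also a squarefree form
$\chi$ over $k_0$ which vanishes at $0,\infty,1,\lambda$, such that $n$ divides
$\deg(\chi\psi)$. Extracting an $n$th root of $\chi\psi$ gives a cyclic cover
$\pi : C \to \bP^1$ of degree $n$, totally ramified over the zeros of $\chi\psi$,
where $C$ is a smooth connected projective curve.

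We denote by $(j)$ the twist by $\pi^*\cO_{\bP^1}(j)$, and by $F : C \to C$ the absolute
$q$th power Frobenius. Let $D$ be the divisor on $C$ with $nD = \pi^*{\rm div}(\psi)$, and
$\cL = \cO_C(D)(-4)$. Then $\deg \cL = 2$ and $\cL^n \cong \cO_C(2)$.

Let $P_1,\ldots,P_4 \in C$ be the points over $0,\infty,1,\lambda$. For $t \in k$, let
$\cE_t \subset \cO_C^2$ be the sheaf of pairs $(s_1,s_2)$ such that
\begin{equation}\label{eqn:forms}
s_1, \qquad s_2, \qquad s_1 - s_2, \qquad s_1 - ts_2
\end{equation}
vanish at $P_1,\ldots,P_4$ respectively. Multiplication by a quartic form over $k_0$ vanishing at
$0,\infty,1,\lambda$, in either coordinate, gives two maps $i_1,i_2 : \cO_C(-4) \to \cE_t$.
Put
\[ \cV_t = (\cE_t \otimes \cL)^{\oplus 2}, \qquad \cA = \cL(-4) = \cO_C(D)(-8). \]
The \v{C}ech class $\eta = (z_0z_1)^{-4} \in H^1(\bP^1,\cO(-8))$ yields a class in $H^1(C,\cA)$.
Let $Z_t \to C$ be the $\cV_t$-torsor defined by its image under
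$(i_1,i_2) : \cA \to \cV_t$. The same formulas define a vector bundle on $C \times \bA^1$
and a torsor $Z$ under it. So the $Z_t$ form a family of the required type.
We will show that $Z_t$ is not affine if $t \notin k_0$, and is affine for infinitely many $t \in k_0$.

Consider the rational function
\[ \Phi(x) = x \, \frac{\alpha^2}{\beta^2}, \qquad \text{where }
\alpha = x + \lambda^2 - 2\lambda, \quad \beta = (2\lambda - 1)x - \lambda^2. \]
It has a simple zero at $x = 0$, and so is non-constant. The sheaves $F^{j*}\cE_t$ and $\cO_C$,
and their twists, are subsheaves of the constant sheaves $k(C)^2$ and $k(C)$. We call a
map between them \emph{$k_0$-rational} if its matrix has entries in $k_0(z)$.
Such maps are stable under composition and under $F^*$.

\begin{lemma}\label{lem:frob}
Let $t \in k$ and $x = t^q$.
\begin{enumerate}
\item[{\rm (i)}] If $x \notin \bF_p(\lambda)$, then $F^*\cE_t \cong \cE_{\Phi(x)}(-2)$.
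The isomorphism may be taken $k_0$-rational if $t \in k_0$.
\item[{\rm (ii)}] If $x = \lambda$, there is a non-zero $k_0$-rational map
$F^*\cE_t \to \cO_C(-3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_1,\ldots,\ell_4$ be the forms (\ref{eqn:forms}) with $t$ replaced by $x$.
Let $\cM \subset \cO_{\bP^1}^2$ be defined by their vanishing at $0,\infty,1,\lambda$
respectively; it has degree $-4$. The subsheaves $\pi^*\cM$ and $F^*\cE_t$ of $\cO_C^2$ are
defined by the vanishing of each $\ell_i$ at $P_i$ to order $n$ and $q = n+1$ respectively.
So $F^*\cE_t \subset \pi^*\cM$ is defined by one linear form $\ell'_i$ on the fiber at
each $P_i$. This form is the derivative of $\ell_i(s_1,s_2)$ on $\bP^1$ at $\pi(P_i)$.

The sections of $\cM(1)$ are the pairs $(az,a)$ with $a(\lambda - x) = 0$. If $x = \lambda$,
then $\cM$ has an invertible quotient of degree at most $-3$, defined over $k_0$.
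This yields (ii).

Now let $x \notin \bF_p(\lambda)$. Then $\cM(1)$ has no non-zero section, and so
$\cM(2)$ is a trivial bundle. Its sections are the pairs $(az^2 + bz, \, cz + d)$ such that
$a + b = c + d$ and $a\lambda^2 + b\lambda = x(c\lambda + d)$. Eliminating $d$ gives
\[ (\lambda^2 - x)\,a = (x - \lambda)\,b + x(\lambda - 1)\,c, \]
so that $b,c$ are coordinates on this space. We have $\ell'_1 = b$ and $\ell'_2 = c$, while
\[ \ell'_3 = 2a + b - c = \frac{\alpha b + \beta c}{\lambda^2 - x}, \qquad
\ell'_4 = 2\lambda a + b - xc = \frac{\beta b + x\alpha c}{\lambda^2 - x}. \]
In the coordinates $S_1 = \alpha b$ and $S_2 = -\beta c$, these four forms are proportional to
$S_1$, $S_2$, $S_1 - S_2$ and $S_1 - \Phi(x)S_2$. This proves (i).
\end{proof}

\noindent
\emph{The non-affine fibers.} Let $t \notin k_0$. Then $\Phi(t^q) \notin k_0$, so Lemma
\ref{lem:frob} (i) can be applied indefinitely. As $\cL^q \cong \cL(2)$, we get
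$F^{j*}\cV_t \cong \cV_{t'}$ for each $j$ and some $t'$ depending on $j$.

Suppose that $Z_t$ is affine. Then a non-zero function on $Z_t$ vanishes on the fiber
over $P_1$. Its term of highest degree along the fibers is a non-zero section of
$\Sym^d(\cV_t^*) \otimes \cO_C(-P_1)$ for some $d \geq 0$. Pulling back by $F^j$, we obtain a non-zero
section of $\Sym^d(\cV_{t'}^*) \otimes \cO_C(-q^jP_1)$. But $\cV_{t'}$ contains $\cA^{\oplus 4}$ as a subsheaf of full rank,
so $\Sym^d(\cV_{t'}^*)$ embeds in a sum of copies of $\cA^{-d}$. Hence
$q^j \leq -d \deg \cA$ for all $j$, which is absurd.

\medskip

\noindent
\emph{The affine fibers.} Put $t_0 = \lambda^{1/q}$. Let $k_1 \subset k_0$ be the
separable closure of $\bF_p(\lambda)$; then $t_0 \notin k_1$. We construct inductively $t_i \in k_0$ such that
\[ \Phi(t_{i+1}^q) = t_i, \qquad t_i^{q^i} \notin k_1. \]
The equation for $t_{i+1}$ has a solution in $k_0$, since $\Phi$ is non-constant and defined over
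$\bF_p(\lambda)$, while $t_i \notin \bF_p(\lambda)$. Raising it to the power $q^i$ shows that
$t_{i+1}^{q^{i+1}} \in k_1$ would imply $t_i^{q^i} \in k_1$. This completes the induction.
Every element of $k_0$ is purely inseparable over $k_1$, so the $t_i$ form an infinite set.
Also, $t_i^q \notin \bF_p(\lambda)$ for $i \geq 1$.

Let $t = t_i$ and $j_0 = i+1$. We apply Lemma \ref{lem:frob} (i) $i$ times, and then
Lemma \ref{lem:frob} (ii). Since $e_{j+1} = qe_j + 1$, this yields a non-zero $k_0$-rational map
\[ \mu : F^{j_0*}\cE_t \longrightarrow \cO_C(-2e_{j_0} - 1). \]
Its composition with $F^{j_0*}i_l$ is non-zero for some $l \in \{1,2\}$. Applying $\mu$ to the
$l$th summand gives a map
\[ F^{j_0*}\cV_t \longrightarrow \cQ := \cL^{q^{j_0}}(-2e_{j_0} - 1), \qquad
\deg \cQ = 2 - n < 0. \]
Let $T$ be the $\cQ$-torsor induced from $F^{j_0*}Z_t$. The morphism $F^{j_0*}Z_t \to T$ is
affine, as both schemes are affine over $C$. The morphism $F^{j_0*}Z_t \to Z_t$ is finite and surjective.
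By Chevalley's theorem and Lemma \ref{lem:curve}, it remains to show that the class of
$F^{(j-j_0)*}T$ is non-zero for every $j \geq j_0$.

Write $Q = q^j$ and $e = e_j$, so that $Q = ne + 1$. The target of $F^{(j-j_0)*}\mu$ is
$\cO_C(-d)$, where $d = q^{j-j_0}(2e_{j_0}+1) \geq 2e+1$. The composition of this map
with $F^{j*}i_l$ is the multiplication by a non-zero form $g \in k_0[z_0,z_1]$ of degree
$4Q - d$. Moreover, multiplication by $\psi^e$ identifies
\[ F^{(j-j_0)*}\cQ = \cO_C(QD)(-4Q-d) \quad \text{with} \quad \cO_C(D)(-b), \]
where $b = 4Q + d - Ne = 4 + d - 2e \geq 5$. So our class is the image of
\[ \psi^e g \, \eta^Q \in H^1(\bP^1,\cO(-b)). \]
The map $H^1(\bP^1,\cO(-b)) \to H^1(C,\cO_C(D)(-b))$ is injective, because $\cO_{\bP^1}$
is the Galois-invariant part of $\pi_*\cO_C(D)$ and $n$ is prime to $p$.
We must therefore check that $\psi^e g\,\eta^Q \neq 0$.

The monomials in $z_0,z_1$ with both exponents negative form a basis of
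$\bigoplus_a H^1(\bP^1,\cO(a))$. As $\deg g < 4Q$, the class $g\,\eta^Q$ is non-zero.
As $b \geq 2$, there is a monomial $w$ of degree $Ne$ such that $wg\,\eta^Q \neq 0$.
Now write $\psi = \sum_{a=0}^N \psi_a z_0^{N-a}z_1^a$. Since $e = 1 + q + \cdots + q^{j-1}$, we have
\[ \psi^e = \sum_{0 \leq a_0,\ldots,a_{j-1} \leq N}
\psi_{a_0}\psi_{a_1}^q \cdots \psi_{a_{j-1}}^{q^{j-1}} \;
z_0^{Ne - \sum a_sq^s} z_1^{\sum a_sq^s}. \]
Distinct sequences $(a_s)$ give distinct monomials in $\psi_0,\ldots,\psi_N$, by
uniqueness of expansions in base $q$. These monomials are linearly independent over $k_0$.
Also, every integer between $0$ and $Ne$ has the form $\sum a_sq^s$, since $N \geq q-1$;
so $w$ occurs in the above sum. As $g\,\eta^Q$ is defined over $k_0$, we conclude that
$\psi^eg\,\eta^Q \neq 0$. Hence $Z_{t_i}$ is affine for every $i$, which completes the proof.

\end{document}
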